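\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\hb}{{\hbar}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectral Invariants from Taylor's Formula]
{Semiclassical Spectral Invariants from Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Guillemin--Wang expansion, to all orders,
of the spectral measure of a semi-classical Schr\"odinger operator on $\RR^n$.
The trace of $f(S_\hb)$ is written as an average over wave packets, and on each
packet $f$ is replaced by its Taylor polynomial at the classical energy. The
coefficients, and the absence of odd powers of $\hb$, follow from the fact that
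the trace is real and does not depend on the shape of the packet. No
pseudodifferential calculus is used. The argument also covers magnetic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\in C^\infty(\RR^n)$ be nonnegative, let $a>0$ be such that
$K=V^{-1}([0,a])$ is compact, and let
\begin{equation}
S_\hb=-\frac{\hb^2}{2}\Delta+V(x),\qquad H(x,\xi)=\frac{\xi^2}{2}+V(x).
\end{equation}
Nothing is assumed about the growth of $V$ or its derivatives. We take the
Friedrichs extension of $S_\hb$ from $C_0^\infty(\RR^n)$. Its spectrum below $a$
is discrete, because $S_\hb+a1_K\ge a$ and $1_K$ is relatively form-compact by
Rellich's theorem. So $f(S_\hb)$ has finite rank when
$\supp f\subset(-\infty,a)$. The purpose of this article is to give a short proof
of the main theorem of Guillemin and Wang
\cite[(1.3)--(1.6) and Theorem 3.1]{GuW}.

\begin{theorem}\label{main}
For every $f\in C^\infty(\RR)$ supported in $(-\infty,a)$,
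\begin{equation}\label{tr}
(2\pi\hb)^n\trace f(S_\hb)\sim\sum_{k=0}^\infty\nu_k(f)\hb^{2k}
\qquad(\hb\to0),
\end{equation}
where $\nu_0(f)=\int f(H)\,dx\,d\xi$ and
\begin{equation}\label{nu1}
\nu_1(f)=-\frac1{24}\int f''(H)\,\Delta V\,dx\,d\xi
=\frac1{24}\int f'''(H)\,|\nabla V|^2\,dx\,d\xi .
\end{equation}
Moreover there are polynomials $p_{k,j}$, independent of $V$ and $f$, such that
for $k\ge1$
\begin{equation}\label{nuk}
\nu_k(f)=\int\sum_{j=[k/2]+1}^{k}f^{(2j)}(H)\,
p_{k,j}(\partial V,\dots,\partial^{2k}V)\,dx\,d\xi .
\end{equation}
\end{theorem}

The proofs known to us all begin by showing that $f(S_\hb)$ is a semi-classical
pseudodifferential operator. Helffer and Robert \cite{HeR}, to whom the existence
of such expansions is due, use complex powers and the Mellin transform. Dimassi
and Sj\"ostrand \cite{DiS} use the resolvent and almost analytic extensions.
Guillemin and Sternberg \cite{GuS} use $e^{itS_\hb}$ and the Fourier transform;
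their theorem is the starting point of \cite{GuW}, and the recent account in
\cite{FHS} takes the same route. (See \cite[\S2]{DHV} for a survey.) Each method
needs a symbol calculus, a parametrix, and trace estimates for its error. For
potentials of unrestricted growth one also needs a localization argument, such as
that of Sj\"ostrand in the appendix to \cite{Col}.

None of this is needed below. The analysis consists of two lemmas in \S2, proved
with Plancherel's theorem, the spectral theorem, Taylor's formula and an
integration by parts. They expand the trace in powers of $\hb^{1/2}$, with
coefficients $\langle W_rg,g\rangle$, where $g$ is the arbitrary profile of a wave
packet and $W_r$ is a differential operator. Since the trace does not involve $g$,
each $W_r$ is a scalar, and we find it by applying $W_r$ to the function $1$. This
gives (\ref{tr}) with a closed formula for every $\nu_k$. In \S3 we read off
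(\ref{nu1}) and (\ref{nuk}) from this formula, and in \S4 we treat magnetic fields
in the same way. The inverse spectral results of \cite{GuW} are deduced there from
$\nu_0$ and $\nu_1$. We do not repeat these deductions, nor do we discuss the
separate theorem of \cite{GuW} on Birkhoff canonical forms.

Several ingredients are borrowed. Wave packets are a classical tool for the leading
Weyl term, going back to Berezin and Lieb (see \cite[Ch.~12]{LiL}, \cite{Fra}), and
Combescure, Ralston and Robert \cite{CRR} combine them with propagation estimates
to prove the Gutzwiller formula. Closest to our formula for $\nu_k$ is the
expression for the symbol of a function of an operator as a Taylor series about the
classical energy, found in Gracia-Saz \cite[Lemma 4.2]{Gra} and used by Colin de
Verdi\`ere \cite{Col} (see also \cite{Cha}; formally the idea goes back to Wigner
and Kirkwood). There it evaluates a symbol whose existence comes from the calculus,
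while here Taylor's formula proves the expansion itself. The decay estimate in
Lemma \ref{average} is a weak form of Agmon's \cite{Agm}, the integrations by parts
in \S3 follow the plan of \cite{GuW}, and the radial gauge of \S4 is used for the
same purpose in \cite{Col}. What we have not found elsewhere is the direct estimate
of Lemma \ref{taylor}, used together with the freedom in $g$, as a replacement for
the functional calculus.

\section{Semi-classical Trace Formula via Wave Packets}

We may take $f$ real. Only its restriction to $[0,\infty)$ matters, so we may also
take it compactly supported. Fix $b\in(0,a)$ with $\supp f\subset(-\infty,b]$, and
put $\ep=\hb^{1/2}$. For $(x,\xi)\in\RR^{2n}$ let $U$ be the unitary operator
\[
(Ug)(z)=\ep^{-n/2}e^{i\xi\cdot z/\hb}\,g\Big(\frac{z-x}{\ep}\Big).
\]
Write $y$ for the variable of $g$, and $D=-i\partial_y$. On $C_0^\infty(\RR^n)$ we
have
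\begin{equation}\label{L}
L:=U^{-1}\big(S_\hb-H(x,\xi)\big)U
=\ep\,\xi\cdot D+\frac{\ep^2}{2}D^2+V(x+\ep y)-V(x).
\end{equation}
We will use only two properties of this operator.
\begin{enumerate}
\item[(a)] The coefficients of $\ep^{-1}L$ are affine in $\xi$ and smooth in
$(x,y,\ep)$, including at $\ep=0$.
\item[(b)] The coefficient of $\ep^r$ in the Taylor series of $L$ is a real linear
combination of products of exactly $r$ factors taken from
$y_1,\dots,y_n,D_1,\dots,D_n$.
\end{enumerate}
Choose any complex-valued $g\in C_0^\infty(\RR^n)$ with $\|g\|=1$, let
$\phi_{x,\xi}=Ug$, and set
\[
T_g(f)=\int_{K\times\RR^n}
\langle f(S_\hb)\phi_{x,\xi},\phi_{x,\xi}\rangle\,dx\,d\xi .
\]
The constants in this section may depend on $g$.

\begin{lemma}\label{average}
If $f\ge0$, then $T_g(f)=(1+O(\hb^\infty))\,(2\pi\hb)^n\trace f(S_\hb)$.
\end{lemma}

\begin{proof}
Let $u$ be a normalized eigenfunction with eigenvalue $\lambda\le b$, and put
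$M(c)=\int_{V\ge c}|u|^2$. Given $b<c'<c<a$, let $\chi=\theta(V)$, where $\theta$
is real and smooth, vanishes below $c'$ and equals $1$ above $c$. Then $\chi$ is
bounded and $\nabla\chi$ has compact support, so multiplication by $\chi$ preserves
the form domain. Pairing $(S_\hb-\lambda)u=0$ with $\chi^2u$ and taking real parts
gives
\begin{equation}\label{ims}
\frac12\|\hb\nabla(\chi u)\|^2+\int(V-\lambda)\chi^2|u|^2
=\frac{\hb^2}{2}\int|\nabla\chi|^2|u|^2 .
\end{equation}
Hence $(c-b)M(c)\le C\hb^2M(c')$. Iterating this through any finite number of
levels between $b$ and $c$, and using $M\le1$, we get $M(c)=O(\hb^\infty)$,
uniformly in $u$.

By Plancherel's theorem in $\xi$,
\[
\int_{K\times\RR^n}|\langle u,\phi_{x,\xi}\rangle|^2dx\,d\xi
=(2\pi\hb)^n\int\rho\,|u|^2,\qquad
\rho(z)=\int1_K(z-\ep y)|g(y)|^2dy .
\]
We have $0\le\rho\le1$. For small $\ep$ we also have $\rho=1$ on $\{V\le c\}$,
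since this set is compact and lies in the interior of $K$. So the left side is
$(2\pi\hb)^n(1+O(\hb^\infty))$, uniformly in $u$. Multiply by $f(\lambda)\ge0$ and
sum over an orthonormal basis of eigenfunctions with $\lambda\le b$.
\end{proof}

\begin{lemma}\label{taylor}
For every integer $N>n/2$,
\begin{equation}\label{moments}
T_g(f)=\sum_{l<2N}\frac1{l!}\int f^{(l)}(H)\,\langle L^lg,g\rangle\,dx\,d\xi
+O(\hb^N).
\end{equation}
\end{lemma}

\begin{proof}
For all $s\in\RR$ and $t\ge0$,
\begin{equation}\label{scalar}
\Big|f(s)-\sum_{l<2N}\frac{f^{(l)}(t)}{l!}(s-t)^l\Big|
\le C\,\frac{(s-t)^{2N}}{(1+t)^{2N}} .
\end{equation}
For $t\le a$ this is Taylor's formula. For $t>a$ the sum vanishes, and $f(s)\ne0$
forces $t-s\ge t-b\ge\frac{a-b}{1+a}(1+t)$.

Put $t=H(x,\xi)$ and integrate (\ref{scalar}) in $s$ against the spectral measure
of $S_\hb$ in the state $\phi_{x,\xi}$. This state is in $C_0^\infty$, hence in the
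domain of every power of $S_\hb$, and by (\ref{L}) we get
\[
\Big|\langle f(S_\hb)\phi_{x,\xi},\phi_{x,\xi}\rangle
-\sum_{l<2N}\frac{f^{(l)}(H)}{l!}\langle L^lg,g\rangle\Big|
\le C\,\frac{\|L^Ng\|^2}{(1+H)^{2N}} .
\]
By (a), $\|L^Ng\|^2\le C\hb^N(1+\xi^2)^N$ for $x\in K$ and $\hb\le1$. The right
side is therefore at most $C\hb^N(1+\xi^2)^{-N}$. Now integrate over
$K\times\RR^n$, which contains the supports of all the $f^{(l)}(H)$.
\end{proof}

The integrals in (\ref{moments}) extend over the compact set $\{H\le b\}$ and are
smooth in $\ep$, and $L^l$ is divisible by $\ep^l$. Writing $[\ep^r]$ for the
coefficient of $\ep^r$ in a Taylor series, we obtain from the two lemmas
\begin{equation}\label{W}
(2\pi\hb)^n\trace f(S_\hb)\sim\sum_{r\ge0}\ep^r\langle W_rg,g\rangle,
\qquad
W_r=[\ep^r]\sum_{l\le r}\frac1{l!}\int f^{(l)}(H)\,L^l\,dx\,d\xi .
\end{equation}
This holds first for $f\ge0$, and then in general, since $f$ is a difference of two
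nonnegative functions in $C_0^\infty((-\infty,a))$. Here $W_r$ is a differential
operator in $y$ which does not depend on $g$. By (b) it is a real linear
combination of products of $r$ factors $y_j$, $D_j$.

The left side of (\ref{W}) is real and independent of $g$. By uniqueness of
asymptotic expansions there are real numbers $c_r$ with
$\langle W_rg,g\rangle=c_r\|g\|^2$ for all $g\in C_0^\infty$, and polarization
gives $W_rg=c_rg$. Taking $g=1$ near the origin, we find
\[
c_r=(W_r1)(0).
\]
A product of $d$ factors $D_j$ and $r-d$ factors $y_j$, in any order, maps $1$ to
$i^{-d}$ times a real homogeneous polynomial of degree $r-2d$ (to zero if $r<2d$).
So only products with $r=2d$ contribute to $c_r$. Thus $c_r=0$ for odd $r$, and
$c_{2d}\in i^{-d}\RR$. As $c_{2d}$ is real, it vanishes for odd $d$. Only the powers
$\ep^{4k}=\hb^{2k}$ remain, and we have proved:

\begin{theorem}\label{formula}
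The expansion (\ref{tr}) holds, with
\begin{equation}\label{closed}
\nu_k(f)=[\ep^{4k}]\sum_{l=0}^{4k}\frac1{l!}
\int f^{(l)}(H)\,(L^l1)(0)\,dx\,d\xi .
\end{equation}
Only products with $2k$ factors $y_j$ and $2k$ factors $D_j$ contribute to this
coefficient.
\end{theorem}

\begin{remark}
Formula (\ref{closed}) also justifies the algorithm of \cite{GuW}. Substituting
$z=x+\ep y$ in (\ref{L}) shows that, as formal power series in $t$,
\[
E:=\sum_l\frac{(it)^l}{l!}(L^l1)(0)=e^{-itH}\,e^{itH(x,\,\xi+\hb D_x)}1 .
\]
Hence $E=1$ at $t=0$ and
$-i\partial_tE=\hb\,\xi\cdot(D_x+t\nabla V)E+\frac{\hb^2}2(D_x+t\nabla V)^2E$.
Comparing powers of $\hb$ gives the recursion of \cite[\S3]{GuW}.
\end{remark}

\section{The Spectral Invariants}

For $k=0$, (\ref{closed}) gives $\nu_0(f)=\int f(H)\,dx\,d\xi$. For the higher terms
we need two integrations by parts. If $Q(x,\xi)$ is smooth and
$V_j=\partial V/\partial x_j$, then
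\begin{align}
\int\xi_jQ\,f^{(l+1)}(H)&=-\int\frac{\partial Q}{\partial\xi_j}\,f^{(l)}(H),
\label{ibpxi}\\
\int V_jQ\,f^{(l+1)}(H)&=-\int\frac{\partial Q}{\partial x_j}\,f^{(l)}(H).
\label{ibpx}
\end{align}
Here and below we omit $dx\,d\xi$.

To compute $\nu_1$, write $L=\ep(X+v)+\ep^2(Y+w)+\cdots$, where
\[
X=\xi\cdot D,\qquad Y=\tfrac12D^2,\qquad v=\nabla V(x)\cdot y,\qquad
w=\tfrac12V''(x)(y,y).
\]
The omitted terms have degree at least $3$ in $y$. A contributing product has
degree two in $y$ and in $D$. It must begin with $X$ or $Y$, because we evaluate at
$0$, and end with $v$ or $w$, because it acts on $1$. There are five such products,
with values
\begin{gather*}
Yw=-\tfrac12\Delta V,\qquad XXw=-V''(\xi,\xi),\qquad Yvv=-|\nabla V|^2,\\
XXvv=-2(\xi\cdot\nabla V)^2,\qquad XvXv=-(\xi\cdot\nabla V)^2 .
\end{gather*}
Therefore
\[
\nu_1(f)=-\int\Big(\frac{\Delta V}{4}f''(H)
+\frac{V''(\xi,\xi)+|\nabla V|^2}{6}f'''(H)
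+\frac{(\xi\cdot\nabla V)^2}{8}f^{(4)}(H)\Big).
\]
By (\ref{ibpxi}) and (\ref{ibpx}),
\[
\int V''(\xi,\xi)f'''(H)=-\int\Delta V\,f''(H)=\int|\nabla V|^2f'''(H)
=-\int(\xi\cdot\nabla V)^2f^{(4)}(H).
\]
Since $-\frac14+\frac13-\frac18=-\frac1{24}$, this proves (\ref{nu1}).

Every function in $C_0^\infty((-\infty,a))$ is the third derivative of a function
supported in $(-\infty,a)$. So $\nu_0$ and $\nu_1$ determine
$\int_{H\le\lambda}1$ and $\int_{H\le\lambda}|\nabla V|^2$ for $\lambda<a$. These
are the two invariants behind the one-dimensional inverse results of \cite{GuW}.

\subsection{Proof of (\ref{nuk})}

Fix $k\ge1$. We say that a monomial
$Q=\partial^{\alpha_1}V\cdots\partial^{\alpha_m}V$, with all $|\alpha_i|\ge1$, has
\emph{degree} $m$ and \emph{weight} $\sum|\alpha_i|$. Put
$I(Q)=\int Q\,f^{(k+m)}(H)$ and extend $I$ linearly. Then (\ref{ibpx}) reads
\begin{equation}\label{rule}
I(V_jQ)=-I(\partial_jQ).
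\end{equation}
The following three steps involve only constants independent of $V$ and $f$.

\smallskip
\emph{Step 1: $\nu_k(f)=I(P)$ for a polynomial $P$ of weight $2k$.}
Consider a contributing product in $L^l$ made of $q$ factors $Y$, some factors $X$,
and $m$ Taylor terms of $V(x+\ep y)-V(x)$. Its degree in $D$ is $2k$, so there are
$2(k-q)$ factors $X$, and $l=m+2k-q$. Its degree in $y$ is also $2k$, so its value
is a combination of terms $\xi^\beta Q$, with $|\beta|=2(k-q)$ and $Q$ of degree $m$
and weight $2k$. Each use of (\ref{ibpxi}) lowers $|\beta|$ by two and $l$ by one.
After $k-q$ uses, $\int\xi^\beta Q\,f^{(l)}(H)$ has become a multiple, possibly
zero, of $I(Q)$.

\smallskip
\emph{Step 2: we may assume that all monomials of $P$ have degree $1\le m\le k$.}
A monomial of weight $2k$ and degree $m>k$ has a factor $V_j$ of first order. So
(\ref{rule}) replaces it by monomials of the same weight and of degree $m-1$. Repeat
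until $m=k$.

\smallskip
\emph{Step 3: we may also assume that $k+m$ is even.}
Let $Q$ be a monomial of $P$ with $k+m$ odd, so that $1\le m\le k-1$. Write
$Q=(\partial^\gamma V_j)R$. Moving the derivatives $\partial^\gamma$ onto $R$ by
Leibniz's rule gives
\[
Q=V_jQ'+\sum_i\partial_iQ_i,\qquad Q'=(-\partial)^\gamma R,
\]
where $Q'$ has degree $m-1$ and the $Q_i$ have degree $m$. Using (\ref{rule}) in
both directions,
\[
I(Q)=-I(\partial_jQ')-\sum_iI(V_iQ_i).
\]
The new monomials have weight $2k$ and degree $m\pm1\le k$. Degree zero does not
occur, since $Q'$ is constant when $m=1$.

\smallskip
Every monomial of $P$ now has $k+m=2j$ with $k+1\le2j\le2k$, that is, with
$[k/2]+1\le j\le k$. Having weight $2k$, it involves derivatives of $V$ of order at
most $2k$. Taking for $p_{k,j}$ the part of $P$ of degree $2j-k$, we obtain
(\ref{nuk}). This completes the proof of Theorem \ref{main}. \qed

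\begin{remark}
As in \cite{GuW}, one can write $\nu_k=(d/dt)^{2k}\mu_k$, with $\mu_k$ a signed
measure on $(-\infty,a)$ supported in $[0,a)$. Take $\mu_0=H_*(dx\,d\xi)$ and
$\mu_k=\sum_jJ^{2k-2j}H_*(p_{k,j}\,dx\,d\xi)$, where $J$ is the primitive vanishing
for $t<0$. Below $a$ the map $H$ is proper and has the same critical values as $V$.
So the singular support of $\mu_k$ is contained in the set of these values.
\end{remark}

\section{Schr\"odinger Operators with Magnetic Fields}

Keep the hypotheses on $V$ and $f$, let $A_1,\dots,A_n$ be real smooth functions,
and consider the Friedrichs extension of
\[
S^A_\hb=\frac12\sum_j\Big(\frac\hb i\frac{\partial}{\partial x_j}+A_j\Big)^2+V .
\]
Let $B$ be the antisymmetric matrix $B_{jk}=\partial_jA_k-\partial_kA_j$. The form
domain still embeds in $H^1_{\rm loc}$, so the spectrum below $a$ is discrete.
Multiply $(Ug)(z)$ by $e^{-i\psi_x(z)/\hb}$, where
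\[
\psi_x(z)=\int_0^1A(x+s(z-x))\cdot(z-x)\,ds .
\]
Lemma \ref{average} holds with the same proof: (\ref{ims}) is valid with
$\hb\nabla+iA$ in place of $\hb\nabla$ on the left, and the new factor has modulus
one and is independent of $\xi$. From
$A_j(z)=\int_0^1\frac{d}{ds}\big(sA_j(x+s(z-x))\big)ds$ we get
\[
(A_j-\partial_j\psi_x)(x+\ep y)=\ep\alpha_j,\qquad
\alpha_j=\sum_ky_k\int_0^1sB_{kj}(x+s\ep y)\,ds .
\]
So, with the same function $H=\xi^2/2+V$ as before, (\ref{L}) becomes
\[
L=\ep\,\xi\cdot(D+\alpha)+\frac{\ep^2}2(D+\alpha)^2+V(x+\ep y)-V(x).
\]
This operator has properties (a) and (b); for (b), expand the square without
commuting its factors. Hence Theorem \ref{formula} holds for $S_\hb^A$.

To find $\nu_1$ we sort the contributing products by their degree in $B$ and its
derivatives. This degree is at most two, since each such factor comes with a $y$.
Degree zero gives (\ref{nu1}). The expression for $L$ is unchanged when $\xi$, $D$
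and $B$ all change sign, so a term with two $D$'s and one $B$ is odd in $\xi$ and
integrates to zero.

In degree two the $B$'s use up both $y$'s. We may therefore drop the $V$ terms from
$L$ and put $\alpha=-\frac12B(x)y$. Then $L=\ep(X+v)+\ep^2(Y+Z+w)$, where now
\[
v=\tfrac12B\xi\cdot y,\qquad Z=-\tfrac12By\cdot D,\qquad w=\tfrac18|By|^2 .
\]
As $Z$ can stand neither first nor last, only $XZv$ is added to the five products
of \S3. Since $B\xi\cdot\xi=0$, the products $XXvv$ and $XvXv$ vanish. The others
have the values
\[
Yw=\tfrac18\trace B^2,\qquad XXw=Yvv=-\tfrac14|B\xi|^2,\qquad
XZv=\tfrac14|B\xi|^2 ,
\]
where $\trace B^2=-\sum_{j,k}B_{jk}^2$. By (\ref{ibpxi}) they contribute
\[
\int\Big(\frac{\trace B^2}{16}f''(H)-\frac{|B\xi|^2}{24}f'''(H)\Big)
=\Big(\frac1{16}-\frac1{24}\Big)\int f''(H)\trace B^2 .
\]
We thus recover \cite[Theorem 8.1]{GuW}, in which $\trace B^2$ is denoted by
$\|B\|^2$. (See also \cite{HeP} and \cite{Col}.)

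\begin{theorem}
For $f\in C^\infty(\RR)$ supported in $(-\infty,a)$ there is an expansion
$(2\pi\hb)^n\trace f(S^A_\hb)\sim\sum_k\nu_k^A(f)\hb^{2k}$, in which
$\nu_0^A=\nu_0$ and
\[
\nu_1^A(f)=\frac1{48}\int f''(H)\,\big(\trace B^2-2\Delta V\big)\,dx\,d\xi .
\]
\end{theorem}

\end{document}
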